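# Ice quivers with potential arising from bordered surfaces and Cohen-Macaulay modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Sigma$ be a marked surface with non-empty boundary, of any genus and with any number of punctures. We construct an explicit algebra $\Lambda$, free over $K[X]$ and of self-injective dimension at most $2$, whose vertices are the boundary segments of $\Sigma$. It is the frozen part of the frozen Jacobian algebra of every admissible triangulation. We prove that the stable category of Cohen-Macaulay $\Lambda$-modules is the cluster category of $\Sigma$, and we give a graded version. If there are punctures, we assume $\operatorname{char}K\neq2$. These results extend theorems of Demonet and Luo on polygons with at most one puncture. We also show that those polygons are the only surfaces for which a Gorenstein $K[X]$-order can play the role of $\Lambda$.

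## 1. Introduction

Demonet and Luo attached ice quivers with potential to the triangulations of a polygon [DL1] and of a once-punctured polygon [DL2]. In both cases the frozen part of the frozen Jacobian algebra is a Gorenstein order, and its stable category of Cohen-Macaulay modules is a cluster category of type $A$ or $D$. They also found that their construction no longer gives an order for a twice-punctured digon. The purpose of this paper is to obtain their equivalences for all surfaces with boundary.

The cluster category $\mathcal C(\Sigma)$ of a marked surface [FST] is obtained by applying Amiot's construction [A] to Labardini-Fragoso's potential [L]. Categories which also contain the boundary segments are provided by the Higgs categories of Keller and Wu [KW] and, without punctures, by the work of Christ [C]. In general these are only extriangulated.

Exact models are known under finiteness assumptions. Pressland's theorem [P1], which builds on [AIR], requires a noetherian algebra. Keller and Wu work with complete algebras, and they assume coherence to identify an exact Higgs category with the full category of Gorenstein projective modules. Berggren and Serhiyenko [BS] treat dimer models on surfaces in which every arrow lies in a perfect matching, which gives a positive grading. Boundary algebras of triangulations are studied in [BKM] for the annulus and, in completed form, in [D] for general surfaces. Beyond the two families of Demonet and Luo, the algebras constructed here are not noetherian, have no positive grading, and do not embed in their completions (Proposition 2.12).

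Throughout, $K$ is a field and $R=K[X]$. The surface $\Sigma$ is compact, connected and oriented. Its boundary is non-empty and has a marked point on each component. As in [FST], we exclude unpunctured monogons, digons and triangles, and the once-punctured monogon. **If $\Sigma$ has punctures, we assume $\operatorname{char}K\ne2$.** The boundary segments are called *sides*. A triangulation is *admissible* if every puncture is enclosed in a self-folded triangle. Such triangulations always exist, and without punctures all triangulations are admissible.

Let $G$ be the fundamental group of $\Sigma$, viewed as an orbifold with a point of order $2$ at each puncture. To an admissible triangulation $\sigma$ we attach a non-completed frozen Jacobian algebra $\Gamma_\sigma$, whose frozen vertices are the sides (Definition 2.4). Let $e$ be the sum of the frozen idempotents.

**Theorem 1.1** (Theorems 2.8 and 3.2).

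1. *The algebra $\Gamma_\sigma$ is an $R$-algebra, free as an $R$-module, of global dimension at most $3$.*
2. *The algebra $e\Gamma_\sigma e$ is isomorphic to the algebra $\Lambda$ of Definition 2.7, which depends only on $\Sigma$. Each $e_i\Lambda e_j$ has an $R$-basis indexed by $G$.*
3. *The algebra $\Lambda$ has injective dimension at most $2$ as a left and as a right module.*

Let $\operatorname{CM}\Lambda$ be the category of modules $M$ which have a resolution by finitely generated projectives and satisfy $\operatorname{Ext}^{>0}_\Lambda(M,\Lambda)=0$. For a Gorenstein $R$-order these are the usual Cohen-Macaulay modules.

**Theorem 1.2** (Theorems 2.8, 3.2, 3.10 and 3.12).

1. *The exact category $\operatorname{CM}\Lambda$ is Frobenius, and there is a triangle equivalence*
$$\underline{\operatorname{CM}}\,\Lambda\simeq\mathcal C(\Sigma).$$
*In particular, $\underline{\operatorname{CM}}\,\Lambda$ is $2$-Calabi-Yau.*
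2. *For admissible $\sigma$, the module $T_\sigma=e\Gamma_\sigma$ is cluster tilting and $\operatorname{End}_\Lambda(T_\sigma)\cong\Gamma_\sigma^{\rm op}$. Its summand $M_a=e\Gamma_\sigma e_a$ depends only on the side or tagged arc $a$.*
3. *If $K$ is algebraically closed, $a\mapsto M_a$ extends to a bijection from tagged arcs to indecomposable rigid objects of $\underline{\operatorname{CM}}\,\Lambda$. Under it, tagged triangulations correspond to basic cluster tilting objects.*

Part (3) uses the classification of rigid objects by Qiu and Zhou [QZ].

**Theorem 1.3** (Theorem 4.1). *Each cut of an admissible triangulation $\sigma$ defines a grading of $\Lambda$ for which $T_\sigma$ is a tilting object of $\underline{\operatorname{CM}}^{\mathbb Z}\Lambda$. We have $\underline{\operatorname{CM}}^{\mathbb Z}\Lambda\simeq\mathcal D^{\rm b}(A)$, where $A$ is the degree zero part of $\Gamma_\sigma/(e)$.*

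The group $G$ is finite exactly when $\Sigma$ is a polygon with at most one puncture. In that case $\Lambda$ is the algebra of Demonet and Luo. In all other cases $\Lambda$ has infinite rank over $R$, and this cannot be avoided.

**Theorem 1.4** (Theorem 3.13). *The category $\mathcal C(\Sigma)$ is the stable category of Cohen-Macaulay modules over a Gorenstein $R$-order if and only if $\Sigma$ is a polygon with at most one puncture.*

**Remark 1.5.** For the once-punctured polygon, [DL2] also covers characteristic $2$, gives potentials for non-admissible triangulations, and proves the Krull-Schmidt property of $\operatorname{CM}\Lambda$. We do not extend these three points. On the other hand, Theorem 1.2(1) does not need $K$ to be perfect.

Section 2 computes $\Gamma_\sigma$ on the orbifold universal cover, which is an increasing union of unpunctured polygons. Section 3 studies $\operatorname{CM}\Lambda$. Its main results, Theorems 3.2 and 3.10, hold for a general class of ice quivers with potential, with no noetherian or coherence assumption. Section 4 treats graded modules.

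## 2. Ice quivers with potential associated with bordered surfaces

In this section we define $\Gamma_\sigma$ and $\Lambda$, and describe both by chords in a cyclically ordered set. Paths are composed from left to right. Modules are left modules.

### 2.1. Frozen Jacobian algebras and Ginzburg algebras

**Definition 2.1.** An *ice quiver with potential* consists of a finite quiver $Q$, a set $F$ of *frozen* vertices, a set of *external* arrows between frozen vertices, and a finite linear combination $W$ of cycles of length at least $2$. The other arrows are *internal*. The *frozen Jacobian algebra* is
$$\Gamma=KQ/(\partial_\alpha W\mid\alpha\text{ internal}).$$
The *relative Ginzburg algebra* $\mathbf\Gamma$ is the dg path algebra obtained from $KQ$ by adding a reversed arrow $\alpha^*$ of degree $-1$ for each internal $\alpha$, and a loop $t_k$ of degree $-2$ for each $k\notin F$. Its differential is
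$$d\alpha^*=\partial_\alpha W,\qquad dt_k=e_k\sum_{\alpha\text{ internal}}(\alpha\alpha^*-\alpha^*\alpha)\,e_k .$$

Nothing is completed. We have $H^0\mathbf\Gamma=\Gamma$. Put
$$e=\sum_{i\in F}e_i,\qquad \bar\Gamma=\Gamma/\Gamma e\Gamma,\qquad \mathbf B=\mathbf\Gamma/\mathbf\Gamma e\mathbf\Gamma .$$
Thus $\mathbf B$ is the Ginzburg algebra of the quiver with potential obtained by deleting $F$.

Let $L$ be the span of the vertices and $V$ the span of all arrows of $\mathbf\Gamma$. As for any dg path algebra, the kernel of $\mathbf\Gamma\otimes_L\mathbf\Gamma\to\mathbf\Gamma$ is $\mathbf\Gamma\otimes_LV\otimes_L\mathbf\Gamma$. This gives the *standard resolution* of $\mathbf\Gamma$ as a bimodule.

Let $S_k$ be the simple module at $k$, and let $\mathbf\Gamma\to A$ be a morphism to an ordinary algebra. The standard resolution shows that $A\otimes^{\mathbf L}_{\mathbf\Gamma}S_k$ is the complex
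$$Ae_k\xrightarrow{(\alpha)}\bigoplus_{\alpha}Ae_{t(\alpha)}\xrightarrow{(w_{\alpha\beta})}\bigoplus_{\beta}Ae_{s(\beta)}\xrightarrow{(\beta)}Ae_k.\tag{2.2}$$
Here $\alpha$ runs over the internal arrows starting at $k$, $\beta$ runs over all arrows ending at $k$, and $\partial_\alpha W=\sum_\beta w_{\alpha\beta}\beta$. The first term is omitted if $k\in F$.

**Definition 2.3.** An ice quiver with potential is *regular* if $\mathbf\Gamma\to\Gamma$ is a quasi-isomorphism and the arrow ideal of $\bar\Gamma$ is nilpotent.

This condition is left-right symmetric.

### 2.2. Ice quivers with potential arising from admissible triangulations

Let $\sigma$ be admissible. Its *edges* are the sides of $\Sigma$ and the arcs of $\sigma$ other than the radii of the self-folded triangles. The loop $x$ of a self-folded triangle is called *pending*. In the corresponding tagged triangulation, this triangle is replaced by the plain and notched radii, denoted by $x^+$ and $x^-$. From now on, "triangle" means a triangle which is not self-folded.

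**Definition 2.4.** The quiver $Q_\sigma$ has one vertex over each non-pending edge and two vertices $x^\pm$ over each pending edge $x$. The sides are frozen. Put
$$\iota_x=e_{x^+}-e_{x^-}\quad\text{if $x$ is pending},\qquad \iota_x=e_x\quad\text{otherwise}.$$

An angle of a triangle, going anticlockwise from an edge $x$ to an edge $y$, gives one internal arrow from each vertex over $x$ to each vertex over $y$. We identify the angle with the sum of these arrows.

Let $z$ be a marked point on the boundary. Let $\alpha_1,\dots,\alpha_d$ be the angles at $z$ in anticlockwise order, and let $x_i$ be the edge at which $\alpha_i$ ends. Put
$$w_z=\alpha_1\,\iota_{x_1}\,\alpha_2\,\iota_{x_2}\cdots\iota_{x_{d-1}}\,\alpha_d ,$$
and add an external arrow $\epsilon_z$ from the end of $w_z$ to its start. The potential is
$$W_\sigma=\sum_{\text{triangles}}\alpha\beta\gamma-\sum_z\epsilon_zw_z,$$
where $\alpha,\beta,\gamma$ are the three angles of the triangle.

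We write $\Gamma_\sigma,\mathbf\Gamma_\sigma,\bar\Gamma_\sigma,\mathbf B_\sigma$ for the associated algebras. The potential of [DL2] has the idempotent $e_{x^+}$ where ours has the involution $\iota_x$. Using the involution allows us to pass to a cover.

This change disappears when $F$ is deleted. What remains is the sum of the internal triangles, which is Labardini-Fragoso's potential up to rescaling arrows.

**Example 2.5.** Take a twice-punctured digon with sides $1,2$, an arc $c$ separating the punctures, and pending edges $x,y$ based at different marked points. The triangles are $\alpha\beta\gamma\colon 1\to x\to c\to1$ and $\alpha'\beta'\gamma'\colon 2\to y\to c\to2$, and
$$W_\sigma=\alpha\beta\gamma+\alpha'\beta'\gamma'-\epsilon\,\alpha\iota_x\beta\gamma'-\epsilon'\alpha'\iota_y\beta'\gamma .$$

### 2.3. Notation and the category of chords

Let $\tilde\Sigma$ be the universal cover of the orbifold $\Sigma$, with deck group $G$. If $\Sigma$ has genus $\mathsf g$, $b$ boundary components and $p$ punctures, then $G$ is the free product of $2\mathsf g+b-1$ copies of $\mathbb Z$ and $p$ copies of $\mathbb Z/2$. Punctures are treated as points of order $2$ also in [AP] and [IT2].

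Let $Z\subset\partial\tilde\Sigma$ be the set of lifts of the boundary marked points. Collapse each self-folded triangle of $\sigma$ onto its radius and lift. This gives a triangulation $\tilde\sigma$ of $\tilde\Sigma$ with vertex set $Z$, whose dual graph is a tree. The group $G$ acts freely on $Z$, on the angles, and on the lifts of non-pending edges. A lift $x$ of a pending edge consists of two copies of the radius. Its stabilizer is $\{1,\rho_x\}$, and $\rho_x$ exchanges the two adjacent triangles.

Finite subtrees give triangulated polygons which exhaust $\tilde\Sigma$. A finite subset of $Z$ inherits a cyclic order from any closed disc containing it, and any two such discs lie in a third. Hence $Z$ has a $G$-invariant cyclic order independent of $\sigma$. Each $z\in Z$ has an immediate successor $z+1$ and an immediate predecessor $z-1$.

Unroll $Z$ to a totally ordered set $\hat Z$, and let $\omega\colon\hat Z\to\hat Z$ be the full turn. Give
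$$\Pi=\{(i,j)\in\hat Z^2\mid i<j<\omega i\}$$
the product order. The map $\xi(i,j)=(j,\omega i)$ is an automorphism of $\Pi$, and $u<\xi u$ for all $u$. Its orbits correspond to the two-element subsets of $Z$, which we call *chords*. The chords $\{z,z+1\}$ are the sides of $\tilde\Sigma$. Two chords *cross* if their endpoints are distinct and alternate.

**Definition 2.6.** The category $\mathcal A$ has the chords as objects. The space $\mathcal A(x,y)$ has a $K$-basis of symbols
$$[u\le v]=[\xi u\le\xi v],$$
where $u\le v$ in $\Pi$ represent $x$ and $y$. Composition is $[u\le v][v\le w]=[u\le w]$.

The rule $X[u\le v]=[u\le\xi v]$ makes $\mathcal A$ an $R$-linear category, and each $\mathcal A(x,y)$ is free of rank one. Basis elements can be cancelled in products. This construction is a form of the categories of Igusa and Todorov [IT1]. For finite $Z$, compare [DL1] and [JKS].

Each $g\in G$ lifts to $\hat Z$, uniquely up to a power of $\omega$, and $\omega$ acts on $\Pi$ as $\xi^2$. So $G$ acts on $\mathcal A$. The orbit category $\mathcal A_G$ has the same objects, with
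$$\mathcal A_G(x,y)=\bigoplus_{g\in G}\mathcal A(x,gy),\qquad (f,g)(f',g')=(f\cdot gf',\,gg').$$

**Definition 2.7.** Choose a lift $\tilde\imath$ of each side $i$ of $\Sigma$. For a chord $y$, put
$$\Lambda=\bigoplus_{i,j}\mathcal A_G(\tilde\imath,\tilde\jmath),\qquad M_y=\bigoplus_i\mathcal A_G(\tilde\imath,y).$$

Thus $y\mapsto M_y$ is a functor from $\mathcal A_G$ to $\Lambda$-modules, and it sends sides to projectives. As a vector space, $M_y=\bigoplus_s\mathcal A(s,y)$, where $s$ runs over all sides of $\tilde\Sigma$.

Let $a$ be a side, or a tagged arc with an endpoint on the boundary. Then $a$ belongs to an admissible triangulation, so it lifts to a chord $x$. If $a$ does not end at a puncture, put $M_a=M_x$. Otherwise $\iota_x=(1,\rho_x)$ is an involution in $\mathcal A_G(x,x)$, and we put $M_a=M_x\cdot\frac{1\pm\iota_x}{2}$, with sign $+$ for a plain tag and $-$ for a notched tag.

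### 2.4. Frozen Jacobian algebras are free over $R$

**Theorem 2.8.** *The ice quiver with potential of an admissible triangulation $\sigma$ is regular. If a lift $\tilde x$ is chosen for each edge $x$, then*
$$\Gamma_\sigma\cong\bigoplus_{x,y}\mathcal A_G(\tilde x,\tilde y).$$
*In particular, $\Gamma_\sigma$ is free over $R$, $e\Gamma_\sigma e\cong\Lambda$, and $e\Gamma_\sigma e_a\cong M_a$ for each vertex $a$.*

We treat polygons first, then $\tilde\Sigma$, and finally divide by $G$. In the first two cases, define a map $\pi$ to $\mathcal A$ as follows:

- the angle at $i$ from $\{i,k\}$ to $\{i,j\}$ goes to $[(i,k)\le(i,j)]$;
- the arrow $\epsilon_z$ goes to $[(z-1,z)\le(z,z+1)]$;
- the generators $\alpha^*$ and $t_k$ go to $0$.

Every cycle occurring in the potential is sent to $X$. By cancellation, $\pi(\partial_\alpha W)=0$ for internal $\alpha$, so $\pi$ is a morphism of dg algebras.

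The next lemma is essentially known [DL1, BKM, P2]. We prove it in the form needed here.

**Lemma 2.9.** *Let $\tau$ be a triangulation of an unpunctured polygon with $n\ge3$ vertices. Then $\pi\colon\mathbf\Gamma_\tau\to A=\bigoplus_{x,y\in\tau}\mathcal A(x,y)$ is a quasi-isomorphism.*

*Proof.* Here $\hat Z=\mathbb Z$ and $\omega z=z+n$. Let $D(r,s)$ be the set of $u\in\Pi$ which represent an edge of $\tau$ and satisfy $u\le(r,s)$. If $(i,j)$ represents $x$, then $D(i,j)$ is a basis of $Ae_x$. We first show that (2.2) resolves $S_x$.

Suppose $x$ is a diagonal. Let $l$ and $k$ be the third vertices of the adjacent triangles, with $j-n<l<i<k<j$. Then (2.2) reads
$$KD(j-n,i)\to KD(l,i)\oplus KD(j-n,k)\to KD(l,j)\oplus KD(i,k)\to KD(i,j).$$
All components are inclusions, with signs $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ in the middle. It suffices to check
$$D(l,i)\cap D(j-n,k)=D(j-n,i),\qquad D(l,i)\cup D(j-n,k)=D(l,k),$$
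$$D(l,j)\cap D(i,k)=D(l,k),\qquad D(l,j)\cup D(i,k)=D(i,j)\smallsetminus\{(i,j)\}.$$
The intersections are clear. An element $u\in D(l,k)$ outside the first union has $j-n<u_1<i<u_2<j$, so it would cross $x$. An element $u\in D(i,j)$ outside the second union has $l<u_1\le i$ and $k<u_2\le j$. It would cross $(l,i)$ if $u_1<i$, and $(k,j)$ if $u_2<j$. Hence $u=(i,j)$.

Suppose $x$ is a side. Take $j=i+n-1$, and let $k$, with $i<k<j$, be the third vertex of its triangle. Then (2.2) reads
$$KD(i-1,k)\to KD(i,k)\oplus KD(i-1,j-1)\to KD(i,j),$$
with signs $(1,-1)$ on the left. The two middle sets intersect in $D(i-1,k)$. Any $u<(i,j)$ in $D(i,j)$ has $u_2\le j-1$. If moreover $u_1=i$, then $u_2\le k$, since $u$ does not cross $(k,j)$. So the union of the middle sets is $D(i,j)\smallsetminus\{(i,j)\}$.

Now give $[u\le v]$ the weight $v_1+v_2-u_1-u_2$. Then $X$ has weight $n$, and the arrows have weights between $1$ and $n-1$. This extends to a grading of $\mathbf\Gamma_\tau$, preserved by $d$ and $\pi$, in which all generators have positive weight.

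Let $C$ be the cone of $\pi$, viewed as a right dg module. We have shown that $C\otimes^{\mathbf L}_{\mathbf\Gamma_\tau}L=0$. By the standard resolution, $C$ is quasi-isomorphic to a finite extension of shifts of complexes $Ce_y$ with weights strictly raised. Induction on the weight shows that $C$ is acyclic. ∎

Definitions 2.1 and 2.4 also make sense for $\tilde\sigma$, whose quiver is infinite but locally finite.

**Lemma 2.10.** *The map $\pi\colon\mathbf\Gamma_{\tilde\sigma}\to\bigoplus_{x,y\in\tilde\sigma}\mathcal A(x,y)$ is a $G$-equivariant quasi-isomorphism.*

*Proof.* Let $\tau\subset\tilde\sigma$ be the triangulated polygon given by a finite subtree. Its category of chords is a full subcategory of $\mathcal A$. For each vertex $z$ of $\tau$, write $w_z=q\,w_z^\tau\,q'$, where $w_z^\tau$ consists of the angles lying in $\tau$.

Define $\mathbf\Gamma_\tau\to\mathbf\Gamma_{\tilde\sigma}$ by $\epsilon^\tau_z\mapsto q'\epsilon_zq$, keeping all other generators. This sends $\epsilon_z^\tau w_z^\tau$ to a rotation of $\epsilon_zw_z$, so it commutes with $d$ on each $\alpha^*$. It commutes with $d$ on each $t_x$, because all arrows at a diagonal of $\tau$ lie in $\tau$. It is injective on paths, and it is compatible with $\pi$ by cancellation.

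The images form a directed family. Their union is $\mathbf\Gamma_{\tilde\sigma}$, since each $w_z$ is finite. Cohomology commutes with directed unions, so Lemma 2.9 applies. Equivariance is clear. ∎

*Proof of Theorem 2.8.* Form the dg algebra
$$\mathbf O=\bigoplus_{x,y}\bigoplus_{g\in G}e_{\tilde x}\mathbf\Gamma_{\tilde\sigma}e_{g\tilde y},$$
with the same product rule as $\mathcal A_G$. By Lemma 2.10 it is quasi-isomorphic to $\bigoplus\mathcal A_G(\tilde x,\tilde y)$. We construct an isomorphism $\mathbf\Gamma_\sigma\to\mathbf O$.

For each pending $x$, choose a triangle $\Delta_x$ adjacent to $\tilde x$, and put $t_x=2(t_{x^+}+t_{x^-})$. For an angle $\alpha\colon x\to y$, let $\alpha^*$ be the sum of the duals of its arrows. There is a unique lift $\tilde\alpha$ which starts at $\tilde x$ and, if $x$ is pending, lies in $\Delta_x$. There is a unique $g$ such that $\tilde\alpha$ ends at $g\tilde y$ and, if $y$ is pending, lies in $g\Delta_y$. Send
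$$\alpha\mapsto(\tilde\alpha,g),\qquad\alpha^*\mapsto(g^{-1}\tilde\alpha^*,g^{-1}),\qquad t_x\mapsto(t_{\tilde x},1).$$
Lift external arrows in the same way, and send $\iota_x$ to $(1,\rho_{\tilde x})$ for pending $x$. As $2$ is invertible when there are punctures, this determines the images of the $e_{x^\pm}$ and defines an algebra morphism.

A basis of $\mathbf\Gamma_\sigma$ is given by the composable words in the $\alpha,\alpha^*,\epsilon_z,t_x$, with a factor $1$ or $\iota_x$ for each stay at a pending edge $x$. When the word is lifted, this factor selects the triangle in which the path continues. At the end of the word, it selects one of the two possible group elements. So our morphism maps this basis bijectively to the path basis of $\mathbf O$.

The same description shows that triangle terms lift to triangles. It also shows that $w_z$ lifts to the full sequence of angles at a lift of $z$, because each factor $\iota_x$ moves the path across the pending edge. Hence $d\alpha^*$ is preserved, and so is $dt_x$ for non-pending $x$. If $x$ is pending, let $\alpha$ start and $\beta$ end at $x$, and put $c=\alpha\alpha^*-\beta^*\beta$. Then
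$$d(t_{\tilde x},1)=c+\iota_xc\,\iota_x=2(e_{x^+}ce_{x^+}+e_{x^-}ce_{x^-})=dt_x .$$
Thus $\mathbf\Gamma_\sigma\cong\mathbf O$.

It remains to prove nilpotency. For composable angles $\alpha,\beta$ meeting at $x$, each of $\alpha\beta$ and $\alpha\iota_x\beta$ occurs in a triangle term or in some $w_z$. In the first case it vanishes in $\bar\Gamma_\sigma$, by the relations of the third angle. So a nonzero word in $\bar\Gamma_\sigma$ has no more angles than the longest $w_z$. ∎

**Remark 2.11.** For the once-punctured $n$-gon, $\tilde\Sigma$ is a $2n$-gon. The pairs $\ge(0,1)$ representing sides are $(i,i+1)$ and $(i,i+2n-1)$ for $i\ge0$. They correspond to the paths $\epsilon^i$ and $w\epsilon^i$. Thus $\Lambda$ is generated by the $\epsilon_z$ and $w_z$, with relations $\epsilon w=w\epsilon$ and $w^2=\epsilon^{2n-2}$. Putting $y=(w+\epsilon^{n-1})/2$ turns the last relation into $y^2=\epsilon^{n-1}y$. Hence $\Lambda$ is isomorphic, as a $K$-algebra, to the order of [DL2, §3.4].

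### 2.5. The case of an infinite group

**Proposition 2.12.** *Suppose $G$ is infinite. Then $\Lambda$ is not noetherian, and $X^2$ lies in every power of the arrow ideal of $\Gamma_\sigma$. So $\Gamma_\sigma$ has no grading with arrows in positive degrees, and it does not embed in its completion.*

*Proof.* Since $Z$ is infinite, $z+m<\omega z$ for all $m$. The elements $[(z+m,z+m+1)\le(\omega z,\omega z+1)]$ generate a strictly increasing chain of submodules of the projective module $M_{\{z,z+1\}}$.

Any two edges $x,y$ of $\tilde\sigma$ have representatives $(i,j)$ and $(k,l)$ with $j\le k<l\le\omega i$. Then $(i,j)\le(k,l)\le\xi^2(i,j)$, so $X^2e_x$ factors through $y$. We may take $y$ arbitrarily far from $x$. ∎

## 3. Cohen-Macaulay modules over $\Lambda$

We first show that $\operatorname{CM}\Lambda$ is Frobenius. We then compute morphisms and extensions between the modules $M_x$, and identify the stable category.

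### 3.1. The Frobenius structure of $\operatorname{CM}\Lambda$

In this subsection, $\Gamma$ comes from any regular ice quiver with potential, $\Lambda=e\Gamma e$ and $T=e\Gamma$.

**Definition 3.1.** A module is *of type* $FP_\infty$ if it has a resolution by finitely generated projectives. A $\Lambda$-module $M$ is *Cohen-Macaulay* if it is of type $FP_\infty$ and $\operatorname{Ext}^i_\Lambda(M,\Lambda)=0$ for all $i>0$.

If two terms of a short exact sequence are of type $FP_\infty$, so is the third. Hence $\operatorname{CM}\Lambda$ is closed under extensions and kernels of epimorphisms. It is also closed under summands.

**Theorem 3.2.**

1. *We have $\operatorname{gl.dim}\Gamma\le3$, and $\Lambda$ has injective dimension at most $2$ on both sides.*
2. *The category $\operatorname{CM}\Lambda$ is Frobenius, with projective objects $\operatorname{add}\Lambda$.*
3. *We have $T\in\operatorname{CM}\Lambda$, $\operatorname{End}_\Lambda(T)\cong\Gamma^{\rm op}$ and $\operatorname{Ext}^1_\Lambda(T,T)=0$.*
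4. *Each $M\in\operatorname{CM}\Lambda$ has an exact sequence $0\to T_1\to T_0\to M\to0$ with $T_0,T_1\in\operatorname{add}T$.*

By regularity, the standard resolution induces a projective bimodule resolution of $\Gamma$ of length $3$. So $\operatorname{gl.dim}\Gamma\le3$, and (2.2) with $A=\Gamma$ resolves $S_k$.

For $k\notin F$ we also have $\partial_\beta W=\sum_\alpha\alpha w_{\alpha\beta}$. Therefore $\operatorname{Hom}_\Gamma(-,\Gamma)$ turns (2.2) into the resolution of the simple right module at $k$. Every $\bar\Gamma$-module $N$ has a finite filtration by direct sums of such $S_k$. Hence
$$\operatorname{Ext}^i_\Gamma(N,\Gamma)=0\ \ (i\le2),\qquad\operatorname{Ext}^i_\Gamma(N,\Gamma e)=0\ \ (i\ge0).\tag{$*$}$$

The first lemma follows [AIR] and [P1]. The other three replace the noetherian hypothesis of those papers.

**Lemma 3.3.** *Let $N$ be a $\Gamma$-module. The map $\operatorname{Ext}^i_\Gamma(N,Y)\to\operatorname{Ext}^i_\Lambda(eN,eY)$ is bijective for $Y=\Gamma e$ and all $i$, and for $Y=\Gamma$ and $i\le1$.*

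*Proof.* Let $C$ be the cone of $\Gamma e\otimes^{\mathbf L}_\Lambda eN\to N$. Its cohomology lies in degrees $\le0$ and is killed by $e$. By $(*)$, $\operatorname{Hom}(C,\Gamma e[i])=0$ for all $i$, and $\operatorname{Hom}(C,\Gamma[i])=0$ for $i\le2$. The claim follows from adjunction and the long exact sequence. ∎

**Lemma 3.4.** *If a $\Gamma$-module $N$ is of type $FP_\infty$, so is the $\Lambda$-module $eN$.*

*Proof.* The module $N/\Gamma eN$ is finitely generated over $\bar\Gamma$. It therefore has finite length, and it is of type $FP_\infty$ by (2.2). So $\Gamma eN$ is of type $FP_\infty$, and it is generated by finitely many elements of $eN$. We obtain an exact sequence $0\to N'\to(\Gamma e)^r\to\Gamma eN\to0$ with $N'$ of type $FP_\infty$. Multiplying by $e$ gives $0\to eN'\to\Lambda^r\to eN\to0$. Now repeat with $N'$. ∎

Taking $N=\Gamma$ in these two lemmas proves Theorem 3.2(3).

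**Lemma 3.5.** *For every $\Gamma$-module $N$, we have $\operatorname{Ext}^3_\Gamma(N,\Gamma e)=0$.*

*Proof.* By the standard resolution, this group is the quotient of $\bigoplus_k\operatorname{Hom}_K(e_kN,e_k\Gamma e)$ by the summands with $k\in F$ and by the relations
$$\alpha\circ\varphi\equiv\varphi\circ\alpha\qquad(\alpha\text{ internal},\ \varphi\colon e_{s(\alpha)}N\to e_{t(\alpha)}\Gamma e).$$
Let $k\notin F$. By the right-hand version of Lemma 3.4, $e_k\Gamma e$ is a finitely generated right $\Lambda$-module. We may choose as generators finitely many paths $q$ which meet $F$ only at their end. All their arrows are internal.

Every linear map $e_kN\to e_k\Gamma e$ is then of the form $\sum_qq\circ\varphi_q$. Moving one arrow at a time gives $q\circ\varphi_q\equiv\varphi_q\circ q$. The latter lies in a frozen summand, so its class is zero. ∎

Every $\Lambda$-module is of the form $eN$. So Lemmas 3.3 and 3.5, with their right-hand versions, complete the proof of Theorem 3.2(1).

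**Lemma 3.6.** *Let $M$ be a finitely presented $\Lambda$-module which is the kernel of a map between projective modules. Then $M$ has a sequence as in Theorem 3.2(4), and $M\in\operatorname{CM}\Lambda$.*

*Proof.* Put $H=\operatorname{Hom}_\Lambda(T,-)$. This functor commutes with direct sums and satisfies $HT=\Gamma$ and $eHM=M$. It sends projectives to projectives, so $HM$ is a second syzygy and has projective dimension at most $1$. By Eilenberg's trick there is a free resolution $0\to\Gamma^{(I)}\to\Gamma^{(J)}\to HM\to0$, where $I$ and $J$ may be infinite. Multiplying by $e$ gives
$$0\to T^{(I)}\to T^{(J)}\to M\to0 .$$

Thus $M$ is the filtered colimit of the cokernels $M'$ of the injective restrictions $T^{I'}\to T^{J'}$ to finite subsums. Since $M$ is finitely presented, it is a summand of one such $M'$. As $\operatorname{Ext}^1_\Lambda(T,T)=0$, the module $HM'$ is finitely presented, and hence so is $HM$.

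So $HM$ has a resolution of length one by finitely generated projectives. Multiplying it by $e$ gives the required sequence, and shows that $M$ is of type $FP_\infty$. Finally, $\operatorname{Ext}^{>0}_\Lambda(M,\Lambda)=0$ by Theorem 3.2(1), because $M$ is a second syzygy. ∎

*Proof of Theorem 3.2(2) and (4).* Write $(-)^\vee=\operatorname{Hom}_\Lambda(-,\Lambda)$. Let $P_\bullet$ be a resolution of $M\in\operatorname{CM}\Lambda$ by finitely generated projectives. Then
$$0\to M^\vee\to P_0^\vee\to P_1^\vee\to\cdots$$
is exact. For $j\ge2$, the kernel of $P_j^\vee\to P_{j+1}^\vee$ is finitely presented, so it is Cohen-Macaulay by Lemma 3.6 for $\Lambda^{\rm op}$. The kernels for $j=1$ and $j=0$ are syzygies of these, so they are Cohen-Macaulay too.

Dualizing again therefore preserves exactness, and $M\cong M^{\vee\vee}$. Thus $(-)^\vee$ is an exact duality between $\operatorname{CM}\Lambda$ and $\operatorname{CM}\Lambda^{\rm op}$ which preserves projectives. Both categories have enough projectives, so both are Frobenius. In particular every object is a second syzygy, and (4) follows from Lemma 3.6. ∎

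### 3.2. Morphisms and extensions in $\operatorname{CM}\Lambda$

We return to the surface. For a chord $x=\{z,z'\}$, write $x+m=\{z+m,z'+m\}$.

**Proposition 3.7.**

1. *For $i<k<j<l<\omega i$ there is an exact sequence*
$$0\to M_{(i,j)}\to M_{(i,l)}\oplus M_{(k,j)}\to M_{(k,l)}\to0 .$$
2. *Every $M_x$ is Cohen-Macaulay. If $x$ is not a side, then $\Omega M_x\cong M_{x+1}$.*
3. *For all chords $x$ and $y$, we have $\operatorname{Hom}_\Lambda(M_x,M_y)=\mathcal A_G(x,y)$. The space $\operatorname{Ext}^1_\Lambda(M_x,M_y)$ has a basis $(\eta_g)$ indexed by the $g\in G$ such that $gy$ crosses $x$.*

The sequences in (1) lift the Ptolemy relations, including the boundary coefficients.

*Proof.* (1) Use the morphisms given by the order of $\Pi$, with signs $(1,-1)$ on the left. After applying $\mathcal A(s,-)$, the sequence is left exact. The cokernel on the right has as basis the representatives $u$ of $s$ with $i<u_1\le k$ and $j<u_2\le l$. Such a $u$ satisfies $u_1<j<u_2<\omega i<\omega u_1$, so it does not represent a side. Summing over all sides $s$ gives (1).

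(2) Let $x=(k,l)$ not be a side. Taking $j=k+1$ and $i=\omega^{-1}(l+1)$ in (1) gives
$$0\to M_{x+1}\to M_s\oplus M_{s'}\to M_x\to0,\tag{$**$}$$
where $s$ and $s'$ are sides. By iteration, $M_x$ is finitely presented and is a second syzygy. Now apply Lemma 3.6.

(3) If $x$ is a side, this is Yoneda's lemma. Otherwise consider
$$0\to\mathcal A(x,y)\to\mathcal A(s,y)\oplus\mathcal A(s',y)\to\mathcal A(x+1,y).$$
This is exact, because $u\ge(i,l)$ and $u\ge(k,j)$ together mean $u\ge(k,l)$. The cokernel on the right has as basis the representatives $u$ of $y$ with
$$\omega^{-1}l<u_1<k<u_2<l.$$
There is one such $u$ if $y$ crosses $x$, and none otherwise.

Sum these sequences over all $gy$, and map the result to the sequence obtained by applying $\operatorname{Hom}_\Lambda(-,M_y)$ to $(**)$. The middle comparison map is bijective. So the left one is injective, for every $x$. Applying this to $x+1$ shows that the right one is injective, and hence the left one is bijective. This holds for $x+1$ as well, so the cokernel computed above is $\operatorname{Ext}^1_\Lambda(M_x,M_y)$. ∎

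**Corollary 3.8.** *Let $a,b$ be tagged arcs, each with an endpoint on the boundary. Let $x,y$ be lifts, with stabilizers $G_x,G_y$. Then $\dim\operatorname{Ext}^1_\Lambda(M_a,M_b)$ is the number of double cosets $G_xgG_y$ such that $gy$ crosses $x$, where those with $G_x=G_{gy}\neq1$ count only if $a$ and $b$ have different tags. In particular, it vanishes if $a$ and $b$ are compatible.*

*Proof.* When $\iota_y$ is defined, it acts by $\eta_g\mapsto\eta_{g\rho_y}$. When $\iota_x$ is defined, it lifts in $(**)$ to the exchange of $M_s$ and $M_{s'}$. Because of the signs $(1,-1)$, it induces $-\iota_{x+1}$ on $M_{x+1}$. So it acts by $\eta_g\mapsto-\eta_{\rho_xg}$.

A free orbit of $G_x\times G_y$ contributes one dimension to each joint eigenspace. On a non-free orbit we have $\rho_xg=g\rho_y$, so $\iota_x=-\iota_y$. Such an orbit contributes one dimension exactly when the tags differ.

If $a$ and $b$ are compatible, their lifts can cross only at a lift of a common puncture. In that case the underlying arcs are distinct, so the tags agree. ∎

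### 3.3. Relation to the cluster category and to tagged triangulations

Write $\operatorname{per}$ for the perfect derived category, and $\mathcal D_{\rm fd}$ for the category of dg modules with finite-dimensional total cohomology.

**Theorem 3.9** ([A, §§2–3], [K, Theorem 6.3]). *The Ginzburg algebra $\mathbf B$ is homologically smooth and bimodule $3$-Calabi-Yau. Suppose $H^0\mathbf B=\bar\Gamma$ is finite-dimensional. Then $\operatorname{per}\mathbf B$ is Hom-finite, and*
$$\mathcal C(\mathbf B)=\operatorname{per}\mathbf B/\mathcal D_{\rm fd}(\mathbf B)$$
*is Hom-finite and $2$-Calabi-Yau. In it, $\mathbf B$ is cluster tilting with endomorphism algebra $\bar\Gamma^{\rm op}$.*

We have $\mathcal C(\Sigma)=\mathcal C(\mathbf B_\sigma)$. The usual definition uses the completion of $\mathbf B_\sigma$, but this makes no difference. Indeed, $\mathbf B_\sigma$ is graded by giving $\alpha,\alpha^*,t_k$ the weights $1,2,3$, and each $H^i\mathbf B_\sigma$ is finite-dimensional. So the completion map is a quasi-isomorphism.

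**Theorem 3.10.** *For every regular ice quiver with potential there is a triangle equivalence $\underline{\operatorname{CM}}\,\Lambda\simeq\mathcal C(\mathbf B)$ sending $Te_k$ to $\mathbf Be_k$. In particular, $T$ is cluster tilting in $\operatorname{CM}\Lambda$.*

*Proof.* We compare two quotients of $\operatorname{per}\Gamma$, following the method of [TV] and [KY]. Let $\mathcal N\subset\operatorname{per}\Gamma$ be the thick subcategory generated by the $S_k$ with $k\notin F$.

*Step 1: multiplication by $e$ gives $\operatorname{per}\Gamma/\mathcal N\simeq\mathcal D^{\rm b}(\operatorname{CM}\Lambda)$.* The target is a full subcategory of $\mathcal D(\Lambda)$, since morphisms in both are computed by projective resolutions.

Let $N,Y\in\operatorname{per}\Gamma$. By Lemma 3.4, the cone $C$ of $\Gamma e\otimes_\Lambda^{\mathbf L}eN\to N$ is represented by a right bounded complex of finitely generated projectives. Its top cohomology is finitely generated and killed by $e$, so it lies in $\mathcal N$. Removing it and repeating shows that $\tau_{\ge-m}C\in\mathcal N$ for all $m$.

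Let $N_m\to N$ be the cocone of $N\to\tau_{\ge-m}C$. This map is invertible modulo $\mathcal N$, and there is a triangle
$$\Gamma e\otimes^{\mathbf L}_\Lambda eN\to N_m\to\tau_{<-m}C\to .$$
Since $Y$ is bounded, for large $m$ we get
$$\operatorname{Hom}_{\mathcal D(\Gamma)}(N_m,Y)\cong\operatorname{Hom}_{\mathcal D(\Lambda)}(eN,eY).$$
So every map $eN\to eY$ comes from the quotient. Moreover, a map $N\to Y$ killed by $e$ vanishes on $N_m$, so it is zero in the quotient. The functor is thus fully faithful. It is dense by Theorem 3.2(4).

The stable category of a Frobenius category is its bounded derived category modulo the bounded complexes of projectives [KV]. Hence
$$\underline{\operatorname{CM}}\,\Lambda\simeq\operatorname{per}\Gamma/\operatorname{thick}(\Gamma e,\mathcal N).$$

*Step 2: dividing by $\Gamma e$ first.* By regularity we may replace $\Gamma$ by $\mathbf\Gamma$. Cut each path of $\mathbf\Gamma e\mathbf\Gamma$ at its last frozen vertex. This writes $\mathbf\Gamma e\mathbf\Gamma$ as a direct sum of shifts of modules $\mathbf\Gamma e_i$ with $i\in F$. Filtering by the degrees of the generators shows that it is semi-free. So it lies in the localizing subcategory $\mathcal L$ generated by $\mathbf\Gamma e$.

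As $\mathbf B e=0$, it follows that $\mathbf B\otimes^{\mathbf L}_{\mathbf\Gamma}\mathbf B\cong\mathbf B$, and that $\mathbf B\otimes^{\mathbf L}_{\mathbf\Gamma}-$ identifies $\mathcal D(\mathbf\Gamma)/\mathcal L$ with $\mathcal D(\mathbf B)$. By Neeman's theorem on compact objects in such quotients [N, Theorem 2.1], the functor
$$\operatorname{per}\mathbf\Gamma/\operatorname{thick}(\mathbf\Gamma e)\to\operatorname{per}\mathbf B$$
is fully faithful.

It sends $S_k$ to $S_k$ for $k\notin F$, and these modules generate $\mathcal D_{\rm fd}(\mathbf B)$ by shifts and extensions. Dividing by them gives a fully faithful triangle functor $\underline{\operatorname{CM}}\,\Lambda\to\mathcal C(\mathbf B)$ with $Te_k\mapsto\mathbf Be_k$.

*Step 3: density.* Since $\mathbf B$ is cluster tilting, every object of $\mathcal C(\mathbf B)$ is the cone of a map in $\operatorname{add}\mathbf B$. The rings $e_k\bar\Gamma e_k$ are local, so the objects of $\operatorname{add}\mathbf B$ are direct sums of the $\mathbf Be_k$. Hence the functor is dense.

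Thus $T$ is cluster tilting in the stable category. As $\Lambda\in\operatorname{add}T$, it is cluster tilting in $\operatorname{CM}\Lambda$. ∎

Together with Theorems 2.8 and 3.2, this proves Theorem 1.2(1) and (2). For part (3) we use the following results.

**Theorem 3.11** ([QZ, Theorem 1.1, §5 and Appendix A]). *Let $K$ be algebraically closed and $\sigma$ admissible.*

1. *There is a bijection $a\mapsto Y_a$ from tagged arcs to isomorphism classes of indecomposable rigid objects of $\mathcal C(\mathbf B_\sigma)$, which can be normalized so that $Y_a=\mathbf B_\sigma e_a$ for $a\in\sigma$.*
2. *We have $\operatorname{Ext}^1(Y_a,Y_b)=0$ exactly when $a$ and $b$ are compatible. Tagged triangulations correspond to basic cluster tilting objects.*
3. *Admissible triangulations are connected by two moves: flipping a non-pending arc, and moving a self-folded triangle to the other vertex of the digon surrounding it.*

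**Theorem 3.12.** *Let $K$ be algebraically closed. Under the equivalence of Theorem 3.10, $M_a\cong Y_a$ for every tagged arc $a$ with an endpoint on the boundary.*

*Proof.* The claim holds for the arcs of $\sigma$. Suppose it holds for an admissible $\sigma'$, and let $b$ be a tagged arc created from $\sigma'$ by one of the two moves. Then $b$ is the tagged flip of some $a\in\sigma'$. For the second move, $a$ is the old radius with the opposite tag.

By Theorem 3.10 for the new triangulation, $M_b$ is indecomposable and rigid in the stable category. So $M_b\cong Y_c$ for some $c$. By Corollary 3.8, $c$ is compatible with all arcs of $\sigma'\smallsetminus\{a\}$ and is not compatible with $a$. Uniqueness of the tagged flip gives $c=b$. The claim follows by induction. ∎

### 3.4. Gorenstein orders occur only for polygons

Recall that an *$R$-order* is an $R$-algebra $A$ which is free of finite rank over $R$. It is *Gorenstein* if $\operatorname{Hom}_R(A,R)$ is a projective $A$-module.

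**Theorem 3.13.** *There is a Gorenstein $R$-order $A$ with a $K$-linear triangle equivalence $\underline{\operatorname{CM}}\,A\simeq\mathcal C(\Sigma)$ if and only if $G$ is finite.*

*Proof.* For finite $G$, take the orders of [DL1] and [DL2], and use Remark 2.11 and Theorem 3.10.

Conversely, suppose $A$ exists. We first show that $\dim\underline{\operatorname{Hom}}(N,N[2r])$ is bounded in $r\geq 0$, for each $N\in\operatorname{CM}A$.

By Hom-finiteness, a nonzero polynomial $q$ kills $\underline{\operatorname{End}}(N)$. So $K(X)\otimes_RN$ is projective. Every finitely generated $K(X)\otimes_RA$-module has this form, so $K(X)\otimes_RA$ is semisimple.

By Auslander-Reiten duality ([Au, Chapter I, §8]; see also [DL2, §3.4]), the functor $\nu=\operatorname{Hom}_R(A,R)\otimes_A-$ is then a Serre functor of $\underline{\operatorname{CM}}\,A$. Hence $\nu\cong[2]$. Semisimple algebras are symmetric, so $\nu$ preserves ranks over $R$. Since $\underline{\operatorname{Hom}}(N,\nu^rN)$ is killed by $q$, we obtain
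$$\dim\underline{\operatorname{Hom}}(N,N[2r])\le\deg q\cdot(\operatorname{rank}_RN)^2 .$$

Now suppose $G$ is infinite. The components of $\partial\tilde\Sigma$ are then lines, and there are at least two. Otherwise $G$ would act freely by translations on $Z\cong\mathbb Z$, giving $G\cong\mathbb Z$ with $b=1$, contrary to the free product description of $G$. So some edge $x=\{z,z'\}$ of $\tilde\sigma$ joins two different lines.

Choose $h\in G$ and $n\ge1$ with $hz=z+n$. Order the points of $Z$ outside the line of $z$ linearly, using the cyclic order starting from $z$. For $r<r'$ and such points $v,v'$, the chords $\{z+r,v\}$ and $\{z+r',v'\}$ cross exactly when $v<v'$.

The chord $h^rx$ belongs to $\tilde\sigma$, so it does not cross $x$. Thus $h^rz'\le z'<z'+m$ for $r\ge0$ and $m>0$. It follows that $h^rx$ crosses $x+m$ whenever $0\le rn<m$. By Proposition 3.7,
$$\dim\underline{\operatorname{Hom}}_\Lambda(M_x,M_x[m+1])=\dim\operatorname{Ext}^1_\Lambda(M_{x+m},M_x)\ge m/n .$$
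By Theorem 3.10, this contradicts the bound above. ∎

## 4. Graded Cohen-Macaulay modules and derived categories

In this section we lift Theorem 3.10 to derived categories. A *cut* of an admissible triangulation $\sigma$ is a choice of one angle in each triangle. If the triangle contains a side, we require the chosen angle to be adjacent to a side.

Give the chosen angles degree $1$ and the other angles degree $0$, and put $\deg\epsilon_z=1-\deg w_z$. Then $W_\sigma$ and $X$ have degree $1$, and $\Gamma_\sigma$, $\Lambda$ and $T_\sigma$ are graded. Let $\operatorname{CM}^{\mathbb Z}\Lambda$ be the category of graded modules which are Cohen-Macaulay, and put $A=(\bar\Gamma_\sigma)_0$. Without punctures, $A$ is a surface algebra in the sense of [DRS].

**Theorem 4.1.** *The algebra $A$ has global dimension at most $2$, and there is a triangle equivalence $\underline{\operatorname{CM}}^{\mathbb Z}\Lambda\simeq\mathcal D^{\rm b}(A)$ sending $T_\sigma$ to $A$. In particular, $T_\sigma$ is a tilting object.*

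For a once-punctured $n$-gon with all arcs at one vertex, $A$ is a path algebra of type $D_n$, as in [DL2].

Extend the grading to $\mathbf\Gamma_\sigma$ and $\mathbf B=\mathbf B_\sigma$ by $\deg\alpha^*=1-\deg\alpha$ and $\deg t_k=1$. Subscripts and the shift $(j)$ refer to this grading. All generators of $\mathbf B$ have degree $0$ or $1$.

**Lemma 4.2.** *The map $\mathbf B_0\to A$ is a quasi-isomorphism, and $\operatorname{gl.dim}A\le2$.*

*Proof.* The dg algebra $\mathbf B_0$ is the free product, over the span of the vertices, of one dg algebra for each triangle. A triangle containing a side contributes an ordinary path algebra. An internal triangle $\alpha\beta\gamma$ with $\alpha$ chosen contributes the span of the vertices and of the components of $\beta$, $\gamma$, $\beta\gamma$ and $\alpha^*$. The differential is injective on the span of the components of $\alpha^*$.

So each factor has cohomology only in degree $0$. By the Künneth formula, the same holds for $\mathbf B_0$. Its generators have cohomological degree $0$ or $-1$, so its standard resolution gives a bimodule resolution of $A$ of length at most $2$. ∎

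*Proof of Theorem 4.1.* Put $\mathcal C^{\mathbb Z}=\operatorname{per}^{\mathbb Z}\mathbf B/\mathcal D_{\rm fd}^{\mathbb Z}(\mathbf B)$. The functors $(-)^\vee$ and $\operatorname{Hom}_\Lambda(T_\sigma,-)$ preserve gradings, so Theorem 3.2(2) and (4) hold for graded modules. Steps 1 and 2 of Theorem 3.10 then apply with all degree shifts of the projectives and simples. They give a fully faithful triangle functor
$$\underline{\operatorname{CM}}^{\mathbb Z}\Lambda\to\mathcal C^{\mathbb Z},\qquad T_\sigma e_k\mapsto\mathbf Be_k .$$

By Lemma 4.2, $\mathbf B\otimes^{\mathbf L}_{\mathbf B_0}-$ identifies $\mathcal D^{\rm b}(A)$ with $\mathcal T=\operatorname{thick}(\mathbf B)\subset\operatorname{per}^{\mathbb Z}\mathbf B$. We show that $\mathcal T\to\mathcal C^{\mathbb Z}$ is an equivalence. Statements of this kind are known (see [AIR], and [FW], where a theorem of Hanihara is used). The argument below follows Orlov [O].

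Each $N\in\mathcal D^{\mathbb Z}_{\rm fd}(\mathbf B)$ lies in a triangle $N_{\ge0}\to N\to N_{<0}\to$. Clearly $\operatorname{Hom}(\mathcal T,N_{<0})=0$. By the Calabi-Yau property, $\mathbf R\!\operatorname{Hom}_{\mathbf B}(S_k,\mathbf B)$ has one-dimensional cohomology. It is spanned by the dual of $t_k$, which has degree $-1$. So only simples placed in degree $-1$ have nonzero maps to $\mathcal T$, and $\operatorname{Hom}(N_{\ge0},\mathcal T)=0$.

Let $U,U'\in\mathcal T$. Any map $U\to N$ factors through $N_{\ge0}$, so any composite $U\to N\to U'$ is zero. This proves faithfulness.

Next take a fraction $U\xrightarrow{f}Y\xleftarrow{s}U'$, where $s$ has cone $N$. The induced map $U\to N$ factors through $N_{\ge0}$, and $N_{\ge0}\to N$ lifts to $Y$. After subtracting the resulting map $U\to N_{\ge0}\to Y$, the map $f$ factors through $s$. This proves fullness.

Since $\mathcal T$ is idempotent complete, its image is thick. Cutting paths at their last generator of degree $1$ shows that $\mathbf B_{\ge1}$ is a finite extension of shifts of modules $\mathbf Be_k(-1)\otimes_Ke_l\mathbf B_0$. By Lemma 4.2, $\mathbf B_{\ge1}(1)\in\mathcal T$, and $\mathbf B/\mathbf B_{\ge1}$ has finite-dimensional cohomology. Hence $\mathbf B(1)$ lies in the image of $\mathcal T$.

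The same holds for right modules. The duality $\mathbf R\!\operatorname{Hom}_{\mathbf B}(-,\mathbf B)$ preserves $\mathcal D_{\rm fd}^{\mathbb Z}$, so $\mathbf B(-1)$ also lies in the image. The image therefore contains every $\mathbf B(j)$, and it is all of $\mathcal C^{\mathbb Z}$.

Finally, the modules $Ae_k$ generate $\mathcal D^{\rm b}(A)$ by shifts and cones. So the functor $\underline{\operatorname{CM}}^{\mathbb Z}\Lambda\to\mathcal C^{\mathbb Z}\simeq\mathcal D^{\rm b}(A)$ is dense. ∎
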